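# Feeble viscosity solutions are minimisers: a short proof by the area formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzourakis proved that continuous local minimisers of a convex functional $\int F(Du)$ are feeble viscosity solutions of $D^2F(Du):D^2u=0$. He also proved a converse when $D^2F$ is singular only at the origin. We give a short proof of this theorem. For a semiconvex subsolution $v$, the map $y\mapsto y-t\,DF(Dv(y))$ essentially does not increase volume on a suitable contact set, and differentiating in $t$ gives the weak inequality. The singularity needs no estimate, because the map is the identity where $Dv=0$. The proof also removes the Dini, growth, monotonicity and Lipschitz hypotheses of the original theorem.

## 1. The theorem

Throughout, $\Omega\subseteq\mathbb R^n$ is open, $K\subsetneq\mathbb R^n$ is closed, and

$$F:\mathbb R^n\to\mathbb R\ \text{ is convex},\qquad F\ge F(0)=0,\qquad F\in C^2(\mathbb R^n\setminus K).$$

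Put $E(u,U)=\int_U F(Du)\in[0,\infty]$. A function $u\in W^{1,1}_{\rm loc}(\Omega)$ is a *local minimiser* if $E(u,U)\le E(w,U)$ for all open $U\Subset\Omega$ and all $w\in u+W^{1,1}_0(U)$.

As usual, for a vector $\xi$ and a symmetric matrix $X$, we write $(\xi,X)\in J^{2,+}u(x)$ if

$$u(x+h)\le u(x)+\xi\cdot h+\tfrac12Xh\cdot h+o(|h|^2).$$

The reverse inequality defines $J^{2,-}u(x)$. A continuous $u$ is a *feeble subsolution* if

$$D^2F(\xi):X\ge0\qquad\text{whenever } x\in\Omega,\ (\xi,X)\in J^{2,+}u(x),\ \xi\notin K.$$

*Feeble supersolutions* are defined with $J^{2,-}$ and $\le 0$. A *feeble solution* is both. Replacing $(u,F,K)$ by $(-u,F(-\,\cdot),-K)$ exchanges subsolutions and supersolutions. We refer to this as *symmetry*.

**Theorem 1.** *Let $u\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$.*

**(a)** *If $u$ is a local minimiser, then $u$ is a feeble solution.*

**(b)** *Let $K=\{0\}$ and $F\in C^1(\mathbb R^n)$. If $u$ is a feeble solution, then $u$ is a local minimiser. Moreover $F(Du)$, $DF(Du)$ and $DF(Du)\cdot Du$ are locally integrable, and*

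$$\int_\Omega DF(Du)\cdot D\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{1}$$

### Previous results

For the $p$-Laplacian, the equivalence of weak and viscosity solutions is due to Juutinen, Lindqvist and Manfredi [JLM], who used the uniqueness machinery of viscosity theory. Julin and Juutinen [JJ] found a direct proof. They use an inf-convolution whose kernel is flat enough to cancel the singularity, regularise both the function and the operator, and apply Fatou's lemma twice. Their approach has since been adapted to many other equations, for example in [Si, FRZ].

For general $F$, the best result I know is that of Katzourakis [K, Theorem 1], whose proof extends the method of [JJ]. He proves (a). He proves the converse under the further assumptions that $\{F=0\}=\{0\}$, that

$$\int_0^1\frac1t\int_0^t\ \sup_{s<|\xi|<1}\Delta F(\xi)\,ds\,dt<\infty,\tag{D}$$

and that one of the following holds:

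- **(L)** $u$ is locally Lipschitz.
- **(G)** $\limsup_{|a|\to\infty}\Delta F(a)<\infty$, and for some $c>0$, $r>1$ and all $a,b$,
$$(DF(b)-DF(a))\cdot(b-a)\ge c|b-a|^r,\qquad |DF(a)|\le c^{-1}|a|^{r-1}.$$

His conclusion is that $u$ is a weak solution and a local minimiser in $W^{1,r}_{\rm loc}$, with $r=1$ under (L).

Theorem 1 contains this result. Under (L), $DF(Du)$ is locally bounded, so (1) extends to $\varphi\in W^{1,1}_0(U)$ for $U\Subset\Omega$. Under (G), we have $c|Du|^r\le DF(Du)\cdot Du\in L^1_{\rm loc}$. Hence $u\in W^{1,r}_{\rm loc}$ and $DF(Du)\in L^{r/(r-1)}_{\rm loc}$, so (1) extends to $\varphi\in W^{1,r}_0(U)$. Minimality in $W^{1,r}_{\rm loc}$ follows from $W^{1,r}_0(U)\subseteq W^{1,1}_0(U)$.

### What is new

The main contribution is the proof of (b), which rests on two short lemmas.

- **Lemma 2** passes from the pointwise inequality to the weak one for *every* bounded Lipschitz semiconvex function, so the ordinary quadratic sup-convolution suffices. One Jacobian bound replaces the flat convolutions of [K], the ODE that produces their kernel, the flatness estimate, the modulus and cut-off estimates for $F$, and both Fatou arguments for Hessians.
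- **Lemma 3** passes to the limit in an energy inequality using only uniform convergence. It replaces the separate arguments for (L) and (G), including the strong compactness of gradients.

As a result, (D), (L), (G) and the condition $\{F=0\}=\{0\}$ are all unnecessary. With one more paragraph (Theorem 4), the proof covers the traffic congestion integrand $(|\xi|-1)_+^p$, a case left open in [K].

The contact set argument in Lemma 2 comes from the Alexandrov–Bakelman–Pucci method, in the sliding form used by Cabré [C] and Savin [Sa]. The functions we slide are Hopf–Lax kernels, and the resulting map is familiar from optimal transport with convex costs [GM]. The Hopf–Lax semigroup is used in a different way in [GMS] to compare notions of Laplacian bounds.

I claim no novelty for (a). Its proof is that of [K], following Barron and Jensen [BJ], and is included for completeness. The derivation of (1) from minimality is in the spirit of known results without growth conditions [DM, BCM], but does not rely on them.

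## 2. Classical tools

Besides elementary facts on Sobolev functions, we use three textbook results.

**Alexandrov's theorem** [RW, Theorems 13.51 and 13.2]. Suppose $v+\frac\Lambda2|\cdot|^2$ is convex on $\mathbb R^n$. Then at almost every $y$, $v$ has a second order Taylor expansion with a symmetric Hessian $D^2v(y)\ge-\Lambda I$, and

$$Dv(z)=Dv(y)+D^2v(y)(z-y)+o(|z-y|)$$

as $z\to y$ through points of differentiability.

**The area formula** [EG, §3.3]. If $S\subseteq\mathbb R^n$ is Borel, $T:S\to\mathbb R^n$ is locally Lipschitz and $\varphi\ge0$ is continuous, then

$$\int_{T(S)}\varphi\le\int_S\varphi(T(y))\,|\det DT(y)|\,dy .$$

Here $DT$ is the derivative relative to $S$, which exists and is unique almost everywhere on $S$.

**Legendre duality** [RW, Propositions 11.3 and 12.60]. Let $G\in C^1(\mathbb R^n)$, with $G-\frac\delta2|\cdot|^2$ convex for some $\delta>0$. Then $L(q)=\max_\xi\{\xi\cdot q-G(\xi)\}$ is $C^1$ and tends to $\infty$ as $|q|\to\infty$. Its gradient is $DL=(DG)^{-1}$, which is $1/\delta$-Lipschitz. If $G$ is $C^2$ near $\xi$, the inverse function theorem shows that $L$ is $C^2$ near $DG(\xi)$, with $D^2L(DG(\xi))=D^2G(\xi)^{-1}$.

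## 3. From the pointwise to the weak inequality

In Sections 3 and 4 we assume $K=\{0\}$ and $F\in C^1(\mathbb R^n)$. In particular, $DF(0)=0$.

**Lemma 2.** *Let $v:\mathbb R^n\to\mathbb R$ be bounded and Lipschitz, with $v+\frac\Lambda2|\cdot|^2$ convex for some $\Lambda>0$. Let $U$ be open, and suppose that $D^2F(Dv):D^2v\ge0$ almost everywhere on $U\cap\{Dv\notin K\}$. Then*

$$\int DF(Dv)\cdot D\varphi\le0\qquad\text{for all }0\le\varphi\in C_c^\infty(U).$$

*Proof.* Fix $\varphi$ and $\delta>0$. Let $G=F+\frac\delta2|\cdot|^2$, and let $L$ be its Legendre transform. For $t>0$ define

$$T(y)=y-t\,DG(Dv(y))$$

wherever $v$ is differentiable. Since $v$ is Lipschitz, $|T(y)-y|\le Ct$ with $C$ independent of $t$.

*Step 1: $T$ maps a contact set onto $\operatorname{supp}\varphi$.* Put $\psi_x(y)=tL\big(\frac{y-x}t\big)$. Since $v$ is bounded, $v-\psi_x$ attains its maximum over $\mathbb R^n$. Let $\Gamma$ be the set of all the maximum points, as $x$ ranges over $\operatorname{supp}\varphi$. It is closed, because $\operatorname{supp}\varphi$ is compact.

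Let $y\in\Gamma$ correspond to $x$. At $y$, semiconvexity gives a paraboloid with Hessian $-\Lambda I$ touching $v$ from below. Also $\psi_x+\text{const}$ touches $v$ from above, and $D\psi_x$ is $1/(\delta t)$-Lipschitz. So $v$ is differentiable at $y$, with $Dv(y)=D\psi_x(y)$, and its tangent affine function $\ell_y$ satisfies

$$-\frac\Lambda2|z-y|^2\le v(z)-\ell_y(z)\le\frac1{2\delta t}|z-y|^2\qquad(z\in\mathbb R^n).\tag{2}$$

The identity $Dv(y)=DL\big(\frac{y-x}t\big)$ says exactly that $T(y)=x$. Thus $T(\Gamma)=\operatorname{supp}\varphi$. Since $|T(y)-y|\le Ct$, we have $\Gamma\subset U$ for small $t$, which we now assume.

*Step 2: $Dv$ is Lipschitz on $\Gamma$.* Let $y,y'\in\Gamma$ be distinct, $d=|y-y'|$ and $M=\max\{\Lambda,1/(\delta t)\}$. By (2), $|\ell_y-\ell_{y'}|\le\frac52Md^2$ on the ball $B_d(y)$. Since $\ell_y-\ell_{y'}$ is affine, it follows that $|Dv(y)-Dv(y')|\le\frac52Md$.

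*Step 3: almost everywhere on $\Gamma$,*

$$0\le\det DT\le(1+t\delta\Lambda)^n.\tag{3}$$

On $\Gamma\cap\{Dv=0\}$ the map $T$ is the identity, so there is nothing to prove.

On $\Gamma\cap\{Dv\notin K\}$ the map $T$ is locally Lipschitz, by Step 2. At almost every point $y$ of this set,

$$DT(y)=I-tBX,\qquad\text{where}\quad X=D^2v(y),\quad B=D^2F(Dv(y))+\delta I>0.$$

Since $y$ maximises some $v-\psi_x$, we have $X\le D^2\psi_x(y)=(tB)^{-1}$. So $DT(y)$ is similar to the positive semidefinite matrix $I-tB^{1/2}XB^{1/2}$, and its eigenvalues are nonnegative. By hypothesis $B:X\ge\delta\operatorname{tr}X\ge-n\delta\Lambda$, so their sum is at most $n(1+t\delta\Lambda)$. The arithmetic–geometric mean inequality gives (3).

*Step 4: differentiate in $t$.* Apply the area formula to the two pieces of $\Gamma$. For all small $t>0$ this gives

$$\int_{\mathbb R^n}\varphi\ \le\ (1+t\delta\Lambda)^n\int_{\mathbb R^n}\varphi\big(y-t\,DG(Dv(y))\big)\,dy .$$

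Equality holds at $t=0$, and the right side is differentiable in $t$ because $DG(Dv)$ is bounded. Its derivative at $t=0$ is therefore nonnegative:

$$n\delta\Lambda\int\varphi-\int\big(DF(Dv)+\delta Dv\big)\cdot D\varphi\ \ge\ 0 .$$

Let $\delta\to0$. ∎

## 4. One-sided minimality

Write $u\vee w=\max\{u,w\}$ and $u\wedge w=\min\{u,w\}$.

**Lemma 3.** *Let $u\in C(\Omega)\cap W^{1,1}_{\rm loc}(\Omega)$ be a feeble subsolution, and let $U\Subset\Omega$ be open. If $w\in W^{1,1}(U)$ and $(u-w)^+\in W_0^{1,1}(U)$, then*

$$E(u\vee w,U)\le E(w,U).$$

*Proof.* We may assume $E(w,U)<\infty$.

*Step 1: the usual sup-convolution* (see [CIL]). Choose $\bar u\in C_c(\mathbb R^n)$ equal to $u$ near $\overline U$, and set

$$u_k(x)=\max_{y\in\mathbb R^n}\Big\{\bar u(y)-\frac k2|x-y|^2\Big\}.$$

Any maximiser $y$ satisfies $k|x-y|^2\le4\|\bar u\|_\infty$, so $u_k\to\bar u$ uniformly. The function $u_k$ is bounded, and $u_k+\frac k2|\cdot|^2$ is convex, being a supremum of affine functions. Also $u_k$ is Lipschitz, since $Du_k(x)=k(y-x)$ at points of differentiability.

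For large $k$, every $x\in U$, a corresponding maximiser $y$ and small $h$, the definition of $u_k(x+h)$ gives

$$u(y+h)-u(y)\le u_k(x+h)-u_k(x).$$

Hence $(Du_k(x),D^2u_k(x))\in J^{2,+}u(y)$ for almost every $x\in U$. So Lemma 2 applies to

$$v_k=u_k-\|u_k-\bar u\|_\infty .$$

On $U$ we have $v_k\le u$, and $v_k\to u$ uniformly.

*Step 2: the inequality for $v_k$.* Let $\eta=(v_k-w)^+$. Since $0\le\eta\le(u-w)^+\in W^{1,1}_0(U)$, the function $\eta$ is a $W^{1,1}$ limit of nonnegative functions in $C_c^\infty(U)$. As $DF(Dv_k)$ is bounded, Lemma 2 extends to the test function $\eta$. By convexity,

$$E(v_k\vee w,U)-E(w,U)=\int_{\{\eta>0\}}\big(F(Dv_k)-F(Dw)\big)\le\int_U DF(Dv_k)\cdot D\eta\le0.\tag{4}$$

*Step 3: lower semicontinuity.* Let $V\Subset U$, and let $\rho_\sigma$ be a standard mollifier with $\sigma<\operatorname{dist}(V,\partial U)$. Jensen's inequality and (4) give

$$E\big(\rho_\sigma*(v_k\vee w),V\big)\le E(w,U).$$

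As $k\to\infty$, the gradient of $\rho_\sigma*(v_k\vee w)$ converges uniformly on $V$ to that of $\rho_\sigma*(u\vee w)$. So the same bound holds with $u$ in place of $v_k$. Let $\sigma\to0$, using Fatou's lemma, and then let $V\uparrow U$. ∎

## 5. Proof of Theorem 1

### Part (b)

Let $U\Subset\Omega$ be open.

*Minimality.* Let $w\in u+W_0^{1,1}(U)$ and $z=u\vee w$. Lemma 3 gives $E(z,U)\le E(w,U)$. Since $u$ is also a supersolution and $(z-u)^+=(w-u)^+\in W^{1,1}_0(U)$, symmetry gives $E(u\wedge z,U)\le E(z,U)$. But $u\wedge z=u$, so $E(u,U)\le E(w,U)$.

*Finite energy.* Subtracting a constant, assume $u<0$ on $U$. For $0\le\varphi\in C_c^\infty(U)$, put

$$S_\varphi=\{x\in U:u(x)+\varphi(x)>0\}\subseteq\operatorname{supp}\varphi.$$

Lemma 3 with $w=-\varphi$ gives $E(u,S_\varphi)\le E(-\varphi,U)<\infty$. Every $V\Subset U$ lies in some $S_\varphi$, and $U$ is arbitrary. Hence $F(Du)\in L^1_{\rm loc}(\Omega)$.

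*The equation.* Under (L) or (G), one could now simply differentiate under the integral sign. In general, compare $u$ with $u-s(u+\varphi)^+$ for $0<s\le1$:

$$\int_{S_\varphi}\frac{F\big(Du-s(Du+D\varphi)\big)-F(Du)}s\ \ge\ 0 .$$

At $s=1$ the integrand is $F(-D\varphi)-F(Du)$, which is integrable. By convexity it decreases to $-DF(Du)\cdot(Du+D\varphi)$ as $s\downarrow0$. Monotone convergence gives

$$DF(Du)\cdot(Du+D\varphi)\in L^1(S_\varphi),\qquad\int_{S_\varphi}DF(Du)\cdot(Du+D\varphi)\le0.\tag{5}$$

Given an open $V\Subset U$, choose first $\varphi=C$ on $V$ and then $\varphi=C+x_i$ on $V$, with $C$ so large that $V\subseteq S_\varphi$. The first choice shows that $DF(Du)\cdot Du\in L^1(V)$. The second then shows that $\partial_iF(Du)\in L^1(V)$.

Finally, apply (5) to $\lambda\varphi$, divide by $\lambda$, and let $\lambda\to\infty$. The sets $S_{\lambda\varphi}$ increase to $\{\varphi>0\}$, outside which $D\varphi=0$. Dominated convergence gives $\int DF(Du)\cdot D\varphi\le0$, and symmetry gives the reverse inequality. Every test function is a difference of two nonnegative ones, so (1) follows. ∎

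### Part (a)

Here $K$ is arbitrary. By symmetry it suffices to show that $u$ is a subsolution. Suppose instead that $(\xi,X)\in J^{2,+}u(x_0)$, with $\xi\notin K$ and $D^2F(\xi):X<0$. Choose $\gamma>0$ with $D^2F(\xi):(X+\gamma I)<0$, and put

$$\psi(x_0+h)=u(x_0)+\xi\cdot h+\tfrac12(X+\gamma I)h\cdot h.$$

Take a ball $B\Subset\Omega$ centred at $x_0$, so small that $D\psi\notin K$ and $\operatorname{div}DF(D\psi)<0$ on $\overline B$, and $u<\psi$ on $\partial B$.

For small $\kappa>0$, the function $\eta=(u-\psi+\kappa)^+$ on $B$ has compact support, and $\eta(x_0)=\kappa>0$. Let $U=\{x\in B:\eta(x)>0\}$. Then $\eta\in W_0^{1,1}(U)$, being the limit of $(\eta-1/j)^+$. The competitor $u-\eta=\psi-\kappa$ has finite energy on $U$. Minimality and convexity give

$$0\ge E(u,U)-E(\psi-\kappa,U)\ge\int_B DF(D\psi)\cdot D\eta=-\int_B\eta\,\operatorname{div}DF(D\psi)>0,$$

a contradiction. ∎

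## 6. Complements

Nothing in this section is needed for Theorem 1.

**Theorem 4.** *Theorem 1(b) remains true if the hypothesis $K=\{0\}$ is replaced by the hypothesis that $DF(K)$ is at most countable.*

*Proof.* The hypothesis $K=\{0\}$ was used only in Lemma 2, to treat $\Gamma\cap\{Dv\in K\}$. This set is now the disjoint union of the countably many closed sets

$$\Gamma_a=\{y\in\Gamma:\ Dv(y)\in K,\ DF(Dv(y))=a\},\qquad a\in DF(K).$$

On $\Gamma_a$ we have $T(y)=y-ta-t\delta\,Dv(y)$. This map is Lipschitz, with $DT=I-t\delta D^2v$ almost everywhere. By (2), $0\le DT\le(1+t\delta\Lambda)I$, so (3) holds. In Step 4, apply the area formula to each piece and add. ∎

This covers $F(\xi)=(|\xi|-1)_+^p$ for $p>1$, where $K$ is the unit sphere and $DF(K)=\{0\}$.

**Condition (D) is a real restriction.** The integrand $F(\xi)=(\xi_1^2+\xi_2^4)^{3/4}$ on $\mathbb R^2$ is convex, $C^1$, and smooth away from $0$. So Theorem 1 applies to it. It violates (D), since $\Delta F(0,\xi_2)\ge\partial_{11}F(0,\xi_2)=3/(2|\xi_2|)$.

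**The remaining hypotheses cannot simply be dropped.** If $n=1$, $F(\xi)=|\xi|$ and $K=\{0\}$, then every continuous function is a feeble solution, but $x^2$ is not a local minimiser. So (b) fails without $F\in C^1$. If $F(\xi)=|\xi|^2$ and $K$ is the closed unit ball, then every $1$-Lipschitz function is a feeble solution. So some restriction on $K$ is needed.
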